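# The restricted order of an additive basis: a uniform bound and its doubly exponential growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restricted order of a set of nonnegative integers is the least $t$ such that every large integer is a sum of at most $t$ distinct elements of the set. We prove that the restricted order of an asymptotic basis of order $h$, when it exists, is bounded in terms of $h$ alone. This answers the boundedness question in Erdős Problem #338. We also show that the best bound is $\exp(\Theta(2^h))$, whereas the previous lower bound was $2^{h-2}+h-1$. The number of distinct summands needed to obtain bounded gaps has the same growth rate.

## 1. Introduction

Let $A$ be a set of nonnegative integers. Write $S_h(A)$ for the set of sums of at most $h$ elements of $A$, and $R_h(A)$ for the set of sums of at most $h$ *distinct* elements. Both contain the empty sum $0$. Put $\Sigma(A)=\bigcup_h R_h(A)$. The sums of exactly $h$ elements form $hA$, and the sums of exactly $h$ distinct elements form $h\times A$.

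The set $A$ is a *basis of order $h$* if $h$ is least such that $S_h(A)$ contains all large integers. Its *restricted order* is the least $t$, if there is one, such that $R_t(A)$ contains all large integers. Bateman observed that $\{1\}\cup\{h,2h,3h,\dots\}$ has no restricted order when $h\ge3$.

Two questions going back to Erdős and Graham [EG], recorded in [Bl], ask when the restricted order exists and whether it is then bounded in terms of the order. Following Hegyvári, Hennecart and Plagne [HHP2], define:

- $f(h)$, the supremum of the restricted orders of those bases of order $h$ that have a restricted order;
- $k(h)$, the supremum, over all $A$ such that $hA$ contains all large integers, of the least $t$ for which $t\times A$ has bounded gaps.

The second function arises from a problem of Burr and Erdős. The paper [HHP2] asks whether $f(h)$ is finite, conjectures that $k(h)$ is finite, and asks how $k(h)$ grows.

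### Previous results

Kelly [K] proved $f(2)\le4$, and Hennecart [H] proved $f(2)=4$. Hegyvári, Hennecart and Plagne proved that $R_h(A)$ has positive lower density for every basis of order $h$ [HHP1]. They also obtained the best published general lower bound [HHP2]:
$$f(h),\,k(h)\ \ge\ 2^{h-2}+h-1\qquad(h\ge3).$$

Recently Chen, Yang and Zhao [CYZ] settled the existence question: a basis has a restricted order if and only if $\Sigma(A)$ meets every residue class to every modulus. Their bound contains a term that comes from a compactness argument and depends on $A$. To our knowledge, $f(h)$ was not known to be finite for any $h\ge3$.

Together with a lower bound for the density of $R_h(A)$ that depends only on $h$, Lemma 4 of [CYZ] does imply that $k(h)$ is finite, although this is not stated there. The recursion in that lemma raises a density to the fourth power at each step, so the resulting bound is no better than $\exp(c\,4^h)$.

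### New results

**Theorem 1.** *There is an absolute constant $C$ such that $f(h),k(h)\le C^{2^h}$ for all $h\ge1$. For $h\ge4$ we have $f(h),k(h)\ge 2\cdot3^{2^{h-4}}$. In particular,*
$$\log f(h)\asymp\log k(h)\asymp 2^h\qquad(h\to\infty).$$

The upper bound needs only a hypothesis on the lower asymptotic density.

**Theorem 2.** *There is an absolute constant $C_1$ with the following property. Let $h\ge1$ and $0<\beta\le1$. There is an integer $L\le(2/\beta)^{C_12^h}$ such that, whenever $S_h(A)$ has lower density at least $\beta$:*

1. *$t\times A$ has bounded gaps for every $t\ge L$;*
2. *if $\Sigma(A)$ meets every residue class modulo $d$ for every $d\le L$, then $R_L(A)$ contains all large integers.*

The lower bound holds even for bases whose order is unaffected by finite deletions. Define
$$g_4=6,\quad b_4=3,\qquad g_{h+1}=\tfrac12g_h(g_h+1),\qquad b_{h+1}=b_h+g_h-1.$$

**Theorem 3.** *For every $h\ge4$ there is a set $A$ of positive integers, containing arbitrarily long intervals, such that every cofinite subset of $A$ is a basis of order exactly $h$, and $R_t(A)$ has unbounded gaps for every $t<g_h+b_h$.*

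For $h=4,5,6,7$ this gives the lower bounds $9,\ 29,\ 259,\ 27054$, in place of $7,\ 12,\ 21,\ 38$.

We do not optimize $C$. We also do not address the further question in [Bl] of when the order and the restricted order coincide.

### Method

The starting point is the argument of Bienvenu, Girard and Lê [BGL, §4.1] for the order of a basis after a finite deletion. They note that boundedly many translates of $h(A\setminus F)$ cover almost everything, so this set has positive density for an invariant mean. They then iterate a dichotomy: either the density of a sumset doubles, or its difference set is already a subgroup.

Choosing distinct summands is a sequence of deletions, since each element is deleted once it is used. We therefore apply their idea after every choice, with the uniform mean on $\mathbb Z/N\mathbb Z$. Their density bound, of order $|F|^{-(h-1)}$, decays too quickly for this purpose. Lemma 4 replaces it with a weighted bound that does not decay at all until a budget has been spent.

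We also use three familiar devices: greedy growth of subset sums, due to Erdős and Heilbronn [EH]; passing to a maximal popular core, as in work on sunflowers [ALWZ]; and lexicographically least representations, as in [NR]. Integers with many disjoint representations, which are close to our flexible integers, are used in [CYZ].

## 2. Notation and parameters

Sections 2–6 prove Theorem 2. Fix $h,\beta,A$ as in that theorem. We may assume $0\notin A$. For a finite multiset $X$, write $|X|$ for its size and $\sigma(X)$ for its sum. For a function $c$, write $c(X)=\sum_{a\in X}c(a)$. All three count multiplicities.

Let $C_0$ be a sufficiently large absolute constant. Constants implied by $O(\cdot)$ are absolute and independent of $C_0$. Put
$$D_0=C_0/\beta,\qquad \kappa_j=D_j(\log D_j)^2,\qquad D_{j+1}=D_j\kappa_j\qquad(j\ge0).$$
Then $\kappa_{j+1}\ge16\kappa_j$. The numbers $\lambda_j=\log D_j$ satisfy $2\lambda_j\le\lambda_{j+1}\le2\lambda_j(1+\lambda_j^{-1/2})$. Since $\prod_j\big(1+(2^j\lambda_0)^{-1/2}\big)\le2$, we obtain
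$$2^j\log D_0\le\log D_j\le2^{j+1}\log D_0. \tag{1}$$

Set
$$\Delta=\lceil D_h\rceil,\qquad K=\Delta^2,\qquad L=\Delta^4,\qquad\gamma=\Delta^{-8h}.$$
By (1), $L$ has the size claimed in Theorem 2, and
$$h\le2^h\le\log\Delta,\qquad2^hD_0\le\Delta,\qquad\log(1/\gamma)=O(\log^2\Delta). \tag{2}$$

"Large $N$" means that $N$ exceeds a threshold depending on $A,h,\beta$. For large $N$,
$$|S_h(A)\cap[0,N)|\ge N/D_0. \tag{3}$$

## 3. Sums that survive deletions

We assign a cost to each element of $A$, so that many cheap sums survive every deletion of total cost at most $1/4$.

**Lemma 4.** *For every large $N$ there are $D\in[D_0,\Delta]$ and a function $c:A\to[1/K,\,3/\kappa]$, where $\kappa=D\log^2D$, with the following property. For $s\ge1$ put*
$$n_s=\frac{N}{2D(4^s\kappa)^{s-1}},\qquad\eta_s=\frac{144}{2^s\kappa}+\frac hK.$$
*For $F\subseteq A$, let $P_s(F)$ be the set of integers in $[0,N)$ of the form $\sigma(X)$, where $X$ is a multiset in $A\setminus F$ with $c(X)\le\eta_s$. If $c(F)\le1/4$, then $|P_s(F)|\ge n_s$ for every $s\ge1$.*

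*Proof.* For each integer in $S_h(A)\cap[0,N)$, fix one representing multiset of size at most $h$. Choose a multiset $T$ of largest size $j$ that is contained in at least $N/D_j$ of these representations. The empty multiset qualifies by (3), and $j\le h$. Put $D=D_j$, so that $\kappa=\kappa_j$.

Remove $T$ from each representation containing it. This gives a family $\mathcal L$ of at least $N/D$ multisets with distinct sums in $[0,N)$. Let $X$ be uniformly distributed on $\mathcal L$. By the maximality of $j$, every multiset $U$ of size $s\ge1$ satisfies
$$\Pr(U\subseteq X)\le\frac{D_j}{D_{j+s}}=\frac1{\kappa_j\cdots\kappa_{j+s-1}}\le(4^{s-1}\kappa)^{-s}.$$
Let $X(B)$ denote the number of terms of $X$ in a finite set $B$. A union bound gives
$$\Pr(X(B)\ge s)\le\Big(\frac{|B|}{4^{s-1}\kappa}\Big)^s. \tag{4}$$

Define $p(a)=\mathbb E\,X(\{a\})$ and $c(a)=p(a)+1/K$. By (4), $p(a)\le\sum_{s\ge1}\kappa^{-s}\le2/\kappa$. Since $\kappa\le K$, we have $c(a)\le3/\kappa$.

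The function $p$ has finite support, so we can list the infinite set $A$ in nonincreasing order of $p$. Let $B_s$ consist of the first $\lfloor4^s\kappa/32\rfloor$ elements. By (4), $\Pr(X(B_s)\ge u)\le8^{-u}$ for $u\ge s$. Hence $p(B_s)=\mathbb E\,X(B_s)\le s$, and
$$p(a)\le\frac{s}{|B_s|}\le\frac{64s}{4^s\kappa}\qquad(a\in A\setminus B_s). \tag{5}$$

Call $X$ *good* if $X(B_s)\le s-1$ for all $s\ge1$. The probability that $X$ is not good is at most $\sum_{s\ge1}8^{-s}=1/7$. The probability that $X$ meets $F$ is at most $p(F)\le1/4$. Thus at least $N/(2D)$ members of $\mathcal L$ are good and avoid $F$.

For such a member $X$, let $X^{(s)}$ be its part outside $B_s$. Since $X(B_{u+1}\setminus B_u)\le u$ and $u^2\le\frac98\,2^u$, inequality (5) gives
$$p(X^{(s)})\le\frac{64}\kappa\sum_{u\ge s}\frac{u^2}{4^u}\le\frac{144}{2^s\kappa}.$$
Therefore $\sigma(X^{(s)})\in P_s(F)$. The discarded part has at most $s-1$ terms, so there are at most $(|B_s|+1)^{s-1}\le(4^s\kappa)^{s-1}$ possibilities for it. The sums $\sigma(X)$ are distinct, so $|P_s(F)|\ge n_s$. ∎

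By (2) and $D\le\Delta$, the parameters in this lemma satisfy
$$D\eta_1=O(1/\log^2D). \tag{6}$$

As a first consequence, we can reduce the size of an integer by subtracting a few distinct elements.

**Lemma 5.** *Let $q$ be large. For all integers $i\ge0$ and $0\le r\le2^iq$ there is a set $U\subseteq A\cap(q,r]$ with $|U|\le iK$ and $0\le r-\sigma(U)\le Kq$.*

*Proof.* We first show that, for large $N$, the $K$ largest elements of $A\cap[1,N]$ have sum greater than $N$.

Apply Lemma 4 and start with $V=\varnothing$. Suppose that $\sigma(V)\le N$ and $c(V)\le1/4$. Then $P_1(V)$ contains an integer that is at least $n_1-1\ge N/(4D)$. Some term $a\in A\setminus V$ of its representation satisfies $a<N$ and $c(a)\le4D\eta_1a/N$. Add this term to $V$.

After each such step $\sigma(V)\le2N$, so $c(V)\le8D\eta_1\le1/4$ by (6). The process therefore ends with $\sigma(V)>N$ and $|V|\le Kc(V)\le K$, as required.

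Now use induction on $i$. If $r\le Kq$, which includes the case $i=0$, take $U=\varnothing$. Otherwise list $A\cap[1,r]$ as $a_1>a_2>\cdots$, and take $l$ maximal with $a_1+\dots+a_l\le r$. By the first part, $1\le l<K$ and $a_{l+1}$ exists. The remainder $r'=r-a_1-\dots-a_l$ satisfies $r'<a_{l+1}<a_l$, and hence $r'<r/2$.

If $a_l>q$, apply the induction hypothesis to $r'$ and adjoin $a_1,\dots,a_l$, all of which exceed $r'$. If $a_l\le q$, let $U$ consist of those of $a_1,\dots,a_l$ that exceed $q$. Then $0\le r-\sigma(U)\le r'+lq\le Kq$. ∎

## 4. Flexible integers

Call an integer *flexible* if it belongs to $R_\Delta(A\setminus F)$ for every $F\subseteq A$ with $|F|\le L$.

**Lemma 6.** *For every large $N$ there is a set $W\subseteq[0,\Delta N]$ of at least $\gamma N$ flexible integers that are pairwise incongruent modulo $N$.*

*Proof.* Order the finite multisets in $A\cap[1,N)$ first by size, and then lexicographically by their multiplicity vectors. This total order is preserved by adding a fixed multiset. Call a multiset *standard* if it is the least one with its sum. Every submultiset of a standard multiset is standard, since otherwise we could replace it by an earlier one with the same sum.

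Each integer counted in (3) has a standard representation of size at most $h$. The supports of these representations are standard, so different supports have different sums. A set of size $u$ is the support of $\binom hu\le2^h$ multisets of size at most $h$. By (2) and (3), we obtain a family $\mathcal S$ of at least $N/\Delta$ *sets*, each of size at most $h$, with distinct sums in $[0,N)$.

Put $\varepsilon=\Delta^{-6}$. Choose a maximal set $T$ contained in at least $\varepsilon^{|T|}|\mathcal S|$ members of $\mathcal S$, and remove $T$ from those members. The resulting family $\mathcal L$ has distinct sums in $[0,N)$, and
$$|\mathcal L|\ge\Delta^{-6h-1}N\ge4\gamma N.$$
If $X$ is uniform on $\mathcal L$, maximality gives $\Pr(a\in X)\le\varepsilon$ for every $a$.

Let $\mu$ be the law of $\sigma(X)$ on $\mathbb Z$, and put $M_m=\max_y\mu^{*m}(y)$. The sequence $M_m$ is nonincreasing, $M_1\le1/(4\gamma N)$, and $M_m\ge1/(mN)$.

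Put $r=\lceil2\log_2(1/\gamma)\rceil$. If $M_{3i+1}<M_{3i-2}/2$ for all $1\le i\le r$, then
$$\frac1{3r+1}<\frac{2^{-r}}{4\gamma}\le\frac{2^{-r/2}}4,$$
which is false because $r$ is large. So some $m$ with $3\le m\le3r$ satisfies $M_{m+1}\ge M_{m-2}/2$. By (2), $hm=O(\log^3\Delta)$, and hence $hm\le\Delta$.

Choose $y_0$ with $\mu^{*(m+1)}(y_0)=M_{m+1}$. The random variable $\mu^{*m}(y_0-\sigma(X))$ is at most $M_{m-2}$ and has mean at least $M_{m-2}/2$. It is therefore at least $M_{m-2}/4$ for at least a quarter of the members $X$ of $\mathcal L$. Let $W$ be the set of the corresponding integers $y_0-\sigma(X)$. There are at least $\gamma N$ of them. They lie in $[0,mN]$ and are pairwise incongruent modulo $N$.

To prove flexibility, fix $y\in W$ and $F$ with $|F|\le L$. Take independent copies $X_1,\dots,X_m$ of $X$, and let $\mathcal E$ be the event $\sum_i\sigma(X_i)=y$. Then $\Pr(\mathcal E)\ge M_{m-2}/4$. Conditioning on one or two of the copies gives
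$$\Pr(\mathcal E,\ X_i\cap F\ne\varnothing)\le L\varepsilon M_{m-1},\qquad \Pr(\mathcal E,\ X_i\cap X_j\ne\varnothing)\le h\varepsilon M_{m-2}\quad(i\ne j).$$
The sum of all these probabilities is at most
$$(mL+m^2h)\varepsilon M_{m-2}\le2M_{m-2}/\Delta<\Pr(\mathcal E).$$
Hence, for some outcome in $\mathcal E$, the sets $X_i$ are pairwise disjoint and avoid $F$. Their union has sum $y$ and at most $hm\le\Delta$ elements. ∎

The density $\gamma$ is too small for us to afford $1/\gamma$ summands. The rest of the proof loses only $\log(1/\gamma)$.

## 5. Covering a coset with distinct summands

For a nonempty subset $Y$ of a finite abelian group $G$, put
$$\phi_Y(g)=|(Y+g)\setminus Y|.$$
Since $2\phi_Y(g)$ is the size of the symmetric difference of $Y$ and $Y+g$, the function $\phi_Y$ is even and subadditive. Part (b) of the next lemma uses the doubling dichotomy of [BGL].

**Lemma 7.** *Let $P\subseteq G$ and $H=\langle P\rangle$.*

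*(a) If $|P|\ge2|Y|$, then $\phi_Y(g)>|Y|/4$ for some $g\in P$.*

*(b) Suppose that $|P|\ge\nu$, where $0<\nu<2|Y|$, and that $Y$ contains at most half of each coset of $H$. Then $\phi_Y(g)>\nu/32$ for some $g\in P$.*

*Proof.* Let $Z=\{g:\phi_Y(g)\le|Y|/4\}$. The identity $\sum_{g\in G}|Y\cap(Y+g)|=|Y|^2$ gives $|Z|\le\frac43|Y|$. This proves (a).

Under the hypotheses of (b),
$$\frac1{|H|}\sum_{g\in H}|Y\cap(Y+g)|=\sum_{J\in G/H}\frac{|Y\cap J|^2}{|H|}\le\frac{|Y|}2,$$
so $H\not\subseteq Z$. Suppose that $\phi_Y\le\nu/32$ on $P$. Then the same bound holds on $Q=P\cup(-P)\cup\{0\}$.

If the sumset $(2r)Q$ is not $H$, there is an element of $(2r+2)Q\setminus(2r)Q$. Write it as $b-b'$ with $b,b'\in(r+1)Q$. Then $b+rQ$ and $b'+rQ$ are disjoint, so $|(2r+1)Q|\ge2|rQ|$. Iterating with $r_i=2^{i+1}-1$ shows that, for each $i$,
$$r_iQ=H\qquad\text{or}\qquad|r_iQ|\ge2^i\nu.$$

Take the least $i$ with $2^i\nu\ge2|Y|$. Then $i\ge1$ and $r_i<8|Y|/\nu$, so subadditivity gives $r_iQ\subseteq Z$. This rules out both alternatives. ∎

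**Proposition 8.** *Every large $N$ has a divisor $d\le2\Delta$ with the following property. Let $E\subseteq A$ have at most $d$ elements, and let $W\subseteq\mathbb Z/N\mathbb Z$ have at least $\gamma N$ elements. Then there is a set $V\subseteq(A\cap[1,N))\setminus E$ with $|V|\le K$ such that $W+W+\Sigma(V)$, taken modulo $N$, contains a coset of $d\mathbb Z/N\mathbb Z$.*

*Proof.* Apply Lemma 4, and identify $[0,N)$ with $G=\mathbb Z/N\mathbb Z$. Put $\omega=1/(20\log D)$.

**Step 1: a subgroup that is stable under deletions.** Let $H(F)=\langle P_1(F)\rangle$. This subgroup can only shrink as $F$ grows. By Lemma 4, its index is at most $2D$ whenever $c(F)\le1/4$.

Start with $F_0=\varnothing$. While some $F$ with $c(F)\le\omega$ has $H(F_0\cup F)\ne H(F_0)$, replace $F_0$ by $F_0\cup F$. Each replacement at least doubles the index. Since $(\log_2(2D)+1)\omega\le1/4$, there are at most $\log_2(2D)$ replacements.

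For the final $F_0$, let $H=H(F_0)$ and let $d\le2D$ be its index, so that $H=d\mathbb Z/N\mathbb Z$. We have
$$c(F_0\cup F)\le\tfrac14\quad\text{and}\quad H(F_0\cup F)=H\qquad\text{whenever }c(F)\le\omega. \tag{7}$$

**Step 2: filling more than half of a coset.** Let $F_1\subseteq A$ satisfy $c(F_1)\le2\omega/3$. We claim that there is a set $V\subseteq(A\cap[1,N))\setminus F_1$ with $c(V)\le\omega/3$ such that $W+\Sigma(V)$ contains more than half of some coset of $H$.

Start with $V=\varnothing$. At each stage write $Y=W+\Sigma(V)\subseteq G$ and $F=F_0\cup F_1\cup V$. As long as $c(V)\le\omega/3$ and $Y$ contains at most half of each coset of $H$, we add to $V$ an element $a\in(A\cap[1,N))\setminus F$. This replaces $Y$ by $Y'=Y\cup(Y+a)$, so $|Y'|=|Y|+\phi_Y(a)$. By (7), Lemma 4 applies to $F$, and $P_1(F)$ generates $H$. We choose $a$ as follows.

*Type I: $|Y|\le n_1/2$.* Let $s$ be largest with $|Y|\le n_s/2$. Lemma 7(a), applied to $P_s(F)$, gives a multiset $X$ in $(A\cap[1,N))\setminus F$ with
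$$c(X)\le\eta_s,\qquad\sum_{a\in X}\phi_Y(a)\ge\phi_Y(\sigma(X))>|Y|/4.$$
We can therefore choose $a\in X$ with
$$c(a)\le4\eta_s\frac{\phi_Y(a)}{|Y|}\le4\eta_s\log_2\frac{|Y'|}{|Y|}. \tag{8}$$
The second inequality uses $x\le\log_2(1+x)$ on $[0,1]$.

*Type II: $|Y|>n_1/2$.* Apply Lemma 7(b) to $P_1(F)$ with $\nu=n_1$. In the same way, we can choose $a$ with
$$c(a)\le\frac{32\eta_1}{n_1}\big(|Y'|-|Y|\big). \tag{9}$$

Since $c(a)>0$, every step enlarges $Y$, so the process stops. We bound the cost of all its steps, including the last.

The Type I steps with a given $s$ start with $|Y|>n_{s+1}/2$ and end with $|Y'|\le n_s\le n_1$. Their logarithms in (8) therefore sum to at most
$$\log_2(2n_1/n_{s+1})=1+s\log_2(4^{s+1}\kappa).$$
Over all Type I steps, the logarithms sum to at most $\log_2(1/\gamma)$. We use the first estimate for the term $144/(2^s\kappa)$ of $\eta_s$, and the second for the term $h/K$. By (9), the Type II steps cost at most $32\eta_1N/n_1=64D\eta_1$ in total. Hence
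$$c(V)\le\frac{576}\kappa\sum_{s\ge1}\frac{1+s\log_2(4^{s+1}\kappa)}{2^s}+\frac{4h}K\log_2\frac1\gamma+64D\eta_1.$$

By (2) and (6), the three terms are $O(\kappa^{-1}\log\kappa)$, $O(\Delta^{-2}\log^3\Delta)$ and $O(1/\log^2D)$. Thus $c(V)=O(1/\log^2D)$, which is less than $\omega/3$ when $C_0$ is large. So the process stopped because $Y$ contains more than half of a coset. This proves the claim.

**Step 3: filling a whole coset.** We have $c(E)\le6D/\kappa\le\omega/3$. Apply Step 2 with $F_1=E$ to obtain $V_1$, and then with $F_1=E\cup V_1$ to obtain $V_2$. Put $V=V_1\cup V_2$. Then $|V|\le Kc(V)\le K$. Since $V_1$ and $V_2$ are disjoint,
$$W+W+\Sigma(V)=(W+\Sigma(V_1))+(W+\Sigma(V_2)).$$
Each summand on the right contains more than half of a coset of $H$. By the pigeonhole principle, their sum contains a whole coset. ∎

## 6. Proof of Theorem 2

For part 1, put $E_d=\varnothing$ for all $d\le2\Delta$.

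For part 2, fix for each $d\le2\Delta$ a set $E_d\subseteq A$ with $|E_d|\le d-1$ whose subset sums cover $\mathbb Z/d\mathbb Z$. Such a set can be built greedily. Indeed, if no element of $A\setminus E$ enlarges $\Sigma(E)$ modulo $d$, then $\Sigma(E)$ is invariant under all those elements. It then equals $\Sigma(A)$ modulo $d$, which is the whole group.

Let $n$ be large.

**Choosing a modulus.** Apply Lemma 6 with $N=\lfloor n/\Delta^4\rfloor$, and let $q$ be the largest of the resulting flexible integers. Then $\gamma N-1\le q\le\Delta N$. Thus $q\to\infty$ as $n\to\infty$, and by (2),
$$\Delta^3q\le n\le4\Delta^4\gamma^{-1}q\le2^\Delta q.$$
We may assume that $q$ exceeds $2\Delta$ and all the numbers $\sigma(E_d)$.

**Reducing the size.** Apply Lemma 5 to $r=n-2Kq$ with $i=\Delta$. We obtain $U\subseteq A\cap(q,\infty)$ with $|U|\le\Delta K$ such that
$$n':=n-\sigma(U)\in[2Kq,\,3Kq].$$

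**Matching the residue.** Apply Lemma 6 again, now with $N=q$, to obtain a set $W\subseteq[0,\Delta q]$ of flexible integers. Let $d$ be the divisor of $q$ given by Proposition 8. Apply that proposition to $E_d$ and the image of $W$ modulo $q$. We obtain $V\subseteq(A\cap[1,q))\setminus E_d$ with $|V|\le K$, and an integer $z$, such that $W+W+\Sigma(V)$ meets every class modulo $q$ that is congruent to $z$ modulo $d$.

Choose an integer $e$ with $n'-e\equiv z\pmod d$ as follows. In part 1, take $0\le e<d$ and put $E'=\varnothing$. In part 2, take $e=\sigma(E')$ for a suitable $E'\subseteq E_d$. In both cases $0\le e<q$.

There are now $w,w'\in W$, $V'\subseteq V$ and $j\in\mathbb Z$ with
$$n=\sigma(U)+e+\sigma(V')+w+w'+jq. \tag{10}$$
Since $0\le e+\sigma(V')+w+w'\le(1+K+2\Delta)q\le2Kq$, we have $0\le j\le3K$.

**Making the summands distinct.** The sets $U$, $V'$ and $E'$ are pairwise disjoint. Represent the flexible integers $w$, $w'$ and the $j$ copies of $q$ one after another. Each time, use at most $\Delta$ distinct elements that avoid $U\cup V'\cup E'$ and all earlier choices. This is possible because the total number of elements involved never exceeds
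$$\Delta K+K+2\Delta+(3K+2)\Delta\le5\Delta^3\le L.$$

In part 2, equation (10) now gives $n\in R_L(A)$, as required.

In part 1, it gives $n-e\in R_L(A)$ with $0\le e<2\Delta$. Given $t\ge L$, complete this representation to exactly $t$ distinct terms by adding unused elements from among the $t$ smallest elements of $A$. This changes the sum by an amount bounded independently of $n$. Hence $t\times A$ has bounded gaps. ∎

## 7. The lower bound

We first construct finite sets whose sums with repetition cover an interval reaching far beyond the sum of all their elements.

Call $(B,M)$ an *$s$-system* if $B$ is a set of integers with
$$1\in B\subseteq[1,M),\qquad\{0,\dots,M-1\}\subseteq S_s(B),\qquad M-1\notin S_{s-1}(B).$$
Its *surplus* is $M-\sigma(B)$. A direct check shows that $(\{1,4,5\},16)$ is a $3$-system with surplus $6$.

**Lemma 9.** *If $(B,M)$ is an $s$-system with surplus $g\ge2$, then*
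$$B'=\{1,\dots,g-1\}\cup\{gb:b\in B\},\qquad M'=gM$$
*form an $(s+1)$-system with surplus $g(g+1)/2$, and $|B'|=|B|+g-1$.*

*Proof.* Division by $g$ with remainder shows that $\{0,\dots,M'-1\}\subseteq S_{s+1}(B')$. The new surplus is
$$gM-g\sigma(B)-\tfrac12g(g-1)=\tfrac12g(g+1).$$

Suppose that $gM-1$ is a sum of at most $s$ elements of $B'$, of which $u$ are smaller than $g$. These $u$ terms have sum $gv+g-1$ for some integer $v\ge0$. Since this sum is at most $u(g-1)$, we have $v\le u-1$. Then $M-1$ is a sum of $v$ ones and at most $s-u$ further elements of $B$. This contradicts $M-1\notin S_{s-1}(B)$. ∎

**Proof of Theorem 3.** By Lemma 9 there is an $(h-1)$-system $(B,M)$ with surplus $g_h$ and $|B|=b_h$. Put $x_1=2$ and $x_{i+1}=x_i+Mx_i^2$. Define
$$A_i=\{x_i,x_i+1,\dots,x_i+x_i^2-1\}\cup\{bx_i^2:b\in B\},\qquad A=\bigcup_{i\ge1}A_i.$$
Then $A_i\subseteq[x_i,x_{i+1})$, and $A$ contains arbitrarily long intervals. Write $x=x_i$. Every element of $A$ below $x_{i+1}$ is either less than $x^2+x$ or of the form $bx^2$ with $b\in B$.

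*The order is at most $h$.* Every integer in $[x_i,x_{i+1})$ can be written as $(x+r)+vx^2$ with $0\le r<x^2$ and $0\le v<M$. It therefore lies in $S_h(A_i)$. So every cofinite subset of $A$ is a basis of order at most $h$.

*The order is at least $h$.* Let $x>h$. Suppose that $Mx^2-1$ is a sum of at most $h-1$ elements of $A$, of which $u$ are not of the form $bx^2$ with $b\in B$. These $u$ terms have sum $(v+1)x^2-1$ for some integer $v\ge0$. This sum is less than $u(x^2+x)$, so $v+1\le u$. As in Lemma 9, we obtain $M-1\in S_{h-2}(B)$, a contradiction.

*The gaps are unbounded.* Let $t=g_h+b_h-1$, and consider a sum of at most $t$ distinct elements of $A$ below $x_{i+1}$. Each term contributes at most $x^2+x$, plus an extra $(b-1)x^2$ if it equals $bx^2$ with $b\in B$. Each $b$ occurs at most once, so the sum is at most
$$t(x^2+x)+(\sigma(B)-b_h)x^2=(M-1)x^2+tx.$$
A sum involving any other element of $A$ exceeds $Mx^2$. Thus $R_t(A)$ misses the interval $\big((M-1)x^2+tx,\ Mx^2\big]$, whose length tends to infinity with $i$. ∎

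**Proof of Theorem 1.** If a basis has a restricted order, its subset sums meet every residue class to every modulus. Both upper bounds therefore follow from Theorem 2 with $\beta=1$.

Let $A$ be the set in Theorem 3. It contains arbitrarily long intervals, so it has a restricted order by Theorem 2. Hence $f(h)\ge g_h+b_h$.

For $A'=\{1\}\cup(A+1)$, we have $hA'=h+S_h(A)$ and $t\times A'\subseteq t+R_t(A)$. Hence $k(h)\ge g_h+b_h$ as well.

Finally, $g_{h+1}/2\ge(g_h/2)^2$ and $g_4/2=3$, so $g_h\ge2\cdot3^{2^{h-4}}$. ∎
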